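\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title[Sharper exponents for arithmetic functions]
{Sharper exponents in Diophantine approximation with arithmetic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We improve the simultaneous approximation theorems of Alkan, Ford and
Zaharescu for additive functions, and we bound the exponents that are
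possible. In particular, $|\sigma(n)/n-\alpha|<n^{-c}$ has infinitely many
solutions for every $\alpha>1$ if $c<8/13$, and for almost every $\alpha>1$
if $c<1$. Also, $|\phi(n+1)-\phi(n)|<n^{4/5+\eps}$ infinitely often.
\end{abstract}

\maketitle

\section{Introduction}

Write $\phi$ for Euler's function and $\sigma$ for the sum of divisors. The
ratios $\sigma(n)/n$ are dense in $[1,\infty)$, and one may ask for which $c$
the inequality
\be\label{wolke}
\left|\frac{\sigma(n)}{n}-\alpha\right|<n^{-c}
\ee
has infinitely many solutions whenever $\alpha>1$. The Borel--Cantelli lemma
rules out $c>1$. Let $\Gamma$ be the least number such that gaps between
primes near $x$ are $O(x^{\Gamma+\eps})$ for every $\eps>0$. Choosing the
prime factors of $n$ greedily, Wolke \cite{W} obtained every $c<1-\Gamma$,
and the bound $\Gamma\le0.525$ of \cite{BHP} turns this into $c<0.475$.
Harman \cite{Ha} saw that the greedy algorithm can be steered around a thin
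set of long gaps, and reached $0.52$. The best range known to us is $c<0.55$,
which J\"arviniemi \cite[Theorem 1.5]{Jar} deduced from Harman's criterion.

At consecutive integers, Schinzel \cite{Sc} showed that the vectors
$(\phi(n+i)/\phi(n+i-1))_{1\le i\le k}$ are dense in $(0,\infty)^k$, and
Erd\H os \cite{E} asked for some $c>0$ such that each of
\be\label{erdos}
|\phi(n+1)-\phi(n)|<n^{1-c},\qquad |\sigma(n+1)-\sigma(n)|<n^{1-c}
\ee
holds infinitely often. Alkan, Ford and Zaharescu \cite{AFZ} answered him with
two general theorems on additive functions. They obtained
$c<(1-\Gamma)/(5-4\Gamma)$. This bound is $0.163\ldots$ for $\Gamma=0.525$,
and would be $1/5$ under the conjecture $\Gamma=0$.

We sharpen both of their theorems, first for the whole class of functions
considered in \cite{AFZ}, and then by a larger amount for functions which
vary smoothly on the primes. The class in question, $\cF_{\delta,\lambda}$,
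consists of the additive $f:\NN\to\RR$ such that

\smallskip
(a) $\sum_{p:\,f(p)>0}f(p)=\infty$;

(b) $|f(p^v)|\le C(f)p^{-\delta}$ for all primes $p$ and all $v\ge1$;

(c) for all small $t>0$, some prime $p$ has $t-t^{1+\lambda}\le f(p)\le t$.

\smallskip\noindent
We put $f(-n)=f(n)$. As in \cite{AFZ}, $\beta_k$ is an admissible sifting
limit in dimension $k$ (see Theorem DHR in Section \ref{sec:sieve}). One may
take $\beta_2<4.2665$ and $\beta_k=O(k)$.

\begin{theorem}\label{T1}
Let $k\ge1$, $0<\delta\le1$, $0<\lambda<1/\delta$ and
$f_1,\dots,f_k\in\cF_{\delta,\lambda}$. Let $a_i\ge1$ and $b_i\ne0$ be
integers with
\be\label{det}
a_ib_j\ne a_jb_i\qquad(i\ne j),
\ee
and let $\alpha_i>f_i(b_i)$. Then the system
\be\label{sys1}
|f_i(a_im+b_i)-\alpha_i|<m^{-c}\qquad(1\le i\le k)
\ee
has infinitely many solutions $m\in\NN$, provided that
\be\label{range}
0<c<\begin{cases}
\delta\lambda&\text{if } k=1,\ a_1\le2,\\
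\delta\lambda/(1+\lambda)&\text{if } k=1,\ a_1>2,\\
\delta\lambda/(k+\lambda\beta_k)&\text{if } k\ge2.
\end{cases}
\ee
\end{theorem}

\begin{theorem}\label{T2}
Let $k,\delta,\lambda$ be as above and
$f_0,\dots,f_k\in\cF_{\delta,\lambda}$. Let $a_i\ge1$ and $b_i$
$(0\le i\le k)$ be integers satisfying \eqref{det}, and let
$\zeta_1,\dots,\zeta_k\in\RR$. Then the system
\be\label{sys2}
|f_i(a_im+b_i)-f_{i-1}(a_{i-1}m+b_{i-1})-\zeta_i|<m^{-c}\qquad(1\le i\le k)
\ee
has infinitely many solutions $m\in\NN$, provided that
\[
0<c<\begin{cases}
\delta\lambda/(1+\tfrac{34}{9}\lambda)&\text{if } k=1,\\
\delta\lambda/(k+\lambda\beta_{k+1})&\text{if } k\ge2.
\end{cases}
\]
\end{theorem}

Our main results concern the class $\cR$ of additive functions $f:\NN\to\RR$
which satisfy (b) with $\delta=1$, and

\smallskip
(d) $f(p)=F(1/p)$ for all large $p$, where $F$ is analytic near $0$,
$F(0)=0$ and $F'(0)=1$.

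\smallskip\noindent
Examples are $\log(n/\phi(n))$, $\log(\sigma(n)/n)$ and $\sum_{p\mid n}1/p$.
Such functions satisfy (c) for $\lambda<1-\Gamma$, but we show that they
behave as if $\lambda$ were considerably larger than $0.475$.

\begin{theorem}\label{T3}
Let $f_1,\dots,f_k\in\cR$, and let $a_i,b_i$ be as in Theorem \ref{T1}.

{\rm(i)} For all $\alpha_i>f_i(b_i)$, the system \eqref{sys1} has infinitely
many solutions in the range \eqref{range} with $\delta=1$ and $\lambda=8/13$.

{\rm(ii)} For almost all $(\alpha_1,\dots,\alpha_k)$ with
$\alpha_i>f_i(b_i)$, the same holds with $\delta=\lambda=1$.
\end{theorem}

\begin{theorem}\label{T4}
Let $f_0,\dots,f_k\in\cR$, and let $a_i,b_i,\zeta_i$ be as in Theorem
\ref{T2}. Then \eqref{sys2} has infinitely many solutions provided that
\[
0<c<\begin{cases}
1/5&\text{if } k=1,\\
1/(k+1+\beta_{k+1})&\text{if } k\ge2.
\end{cases}
\]
\end{theorem}

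{\bf Remarks.} In \cite{AFZ}, the term $k$ in the denominators of Theorems
\ref{T1} and \ref{T2} is $2k$ unless $f_1=\dots=f_k$, and the denominators
$1+\lambda$ and $1+\frac{34}9\lambda$ are $1+2\lambda$ and $1+4\lambda$. The
first case of \eqref{range}, and the cases of these two theorems with $k\ge2$
and $f_1=\dots=f_k$, are already in \cite{AFZ}. Theorems \ref{T3} and
\ref{T4} improve on \cite{AFZ} for every $k$, whether or not the functions
are equal.

We keep the plan of \cite{AFZ}: first construct divisors $n_i$ of
$a_im+b_i$ on which $f_i$ has the required value, then sieve the cofactors.
For Theorem \ref{T3}(i) we follow many branches of the greedy algorithm at
once, an idea due to Harman. To give the exponent $8/13$, his criterion (see
\cite[\S9.3]{Jar}) would need all but about $x^{5/21}$ of the intervals of
length $x^{5/13}$ to contain many primes. By showing that different branches
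seldom merge, we can tolerate nearly $x^{0.461}$ exceptions, and work of
Stadlmann \cite{St} gives a bound of this strength.

\medskip
{\bf Corollaries.} By Theorem \ref{T3} with $k=a_1=b_1=1$, inequality
\eqref{wolke} has infinitely many solutions for every $\alpha>1$ if
\[
c<8/13=0.615\ldots,
\]
and for almost every $\alpha>1$ if $c<1$. The exponent $1$ is best possible.
The same statements hold for $n/\phi(n)$.

By Theorem \ref{T4}, both inequalities \eqref{erdos} hold infinitely often
for every $c<1/5$. Thus the range which \cite{AFZ} gives under the conjecture
$\Gamma=0$ holds unconditionally. For $\sigma$ we obtain the larger range
\be\label{sigmarange}
c<9/43=0.209\ldots
\ee
at the end of Section \ref{sec:sieve}. Theorem \ref{T4} also shows that
Schinzel's vectors come within $n^{-c}$ of any point of $(0,\infty)^k$ for
infinitely many $n$, if $c<1/(k+1+\beta_{k+1})$.

\medskip
Our last result limits what can be true for the whole class
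$\cF_{\delta,\lambda}$.

\begin{theorem}\label{T5}
Let $0<\delta\le1$ and $0<\lambda<1/\delta$. There is an
$f\in\cF_{\delta,\lambda}$ with the following property. If every $f_i$ equals
$f$ and $c>\delta\lambda/k$, then \eqref{sys1} has only finitely many
solutions for almost all $(\alpha_i)\in\RR^k$, and \eqref{sys2} has only
finitely many solutions for almost all $(\zeta_i)\in\RR^k$.
\end{theorem}

So the first case of \eqref{range} is sharp, and all the other exponents in
Theorems \ref{T1} and \ref{T2} are sharp up to a factor $1+O(\lambda)$,
uniformly in $k$. We have not been able to remove the sieve terms from the
denominators, nor to reach every $c<1$ in \eqref{wolke} for every $\alpha$.

\section{Preliminaries for Theorems \ref{T1}--\ref{T4}}

Implied constants may depend on the functions, the linear forms, the targets
and any parameters that have been fixed. We write $e(x)=e^{2\pi ix}$, and
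$n\sim N$ for $N<n\le2N$. An integer is \emph{$z$-rough} if it has no prime
factor below $z$. A $z$-rough integer $v\le z^{O(1)}$ has $O(1)$ prime
factors, so for such $v$ condition (b) gives
\be\label{rough}
f(nv)=f(n)+O(z^{-\delta})\qquad(n\ge1).
\ee
We shall use Huxley's theorem \cite{Hu1} that $\pi(x+h)-\pi(x)$ is asymptotic
to $h/\log x$ for $x^{7/12+\eps}\le h\le x$. It shows in particular that
$\cR\subset\cF_{1,2/5}$.

\begin{lemma}\label{Lpart}
Let $f_1,\dots,f_k\in\cF_{\delta,\lambda}$, $0<\xi<\lambda$ and $L\in\NN$.
There are pairwise disjoint sets $\cP_1,\cP_1',\dots,\cP_k,\cP_k'$ of primes
not dividing $L$ such that, for each $i$,

{\rm(i)} the sum of the positive values $f_i(p)$ with $p\in\cP_i'$ diverges;

{\rm(ii)} for all small $t>0$, each subinterval of $[t/2,2t]$ of length
$t^{1+\xi}$ contains $f_i(p)$ for some $p\in\cP_i$.
\end{lemma}

\begin{proof}
Put each prime $p\nmid L$ into one of the $2k$ sets, uniformly and
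independently at random. The series in (i) has independent, uniformly
bounded, nonnegative terms, and its expectation is infinite by (a). So it
diverges almost surely.

For $u=2^{-j}$, cut $[u/2,4u]$ into $O(u^{-\xi})$ intervals with lengths
between $u^{1+\xi}/4$ and $u^{1+\xi}/2$. If $j$ is large, then by (c) each of
them contains $f_i(p)$ for $\gg u^{\xi-\lambda}$ primes $p\nmid L$. The
probability that one of them contains no $f_i(p)$ with $p\in\cP_i$ is
therefore $O(u^{-\xi}\exp(-c_0u^{\xi-\lambda}))$ for some $c_0>0$. This is
summable over $j$, so almost surely the event occurs for only finitely many
$j$. If $u\le t<2u$, an interval as in (ii) contains one of our intervals,
and (ii) follows.
\end{proof}

\begin{lemma}\label{Lgreedy}
In the setting of Lemma \ref{Lpart}, let $\cK\subset(0,\infty)$ be compact.
For small $\eps>0$, each $i$ and each $\gamma\in\cK$, there is a product $n$
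of distinct primes from $\cP_i\cup\cP_i'$ with
\[
\eps\le\gamma-f_i(n)\le2\eps,\qquad n\le\eps^{-1/(\delta\xi)-o(1)}.
\]
Its prime factors are $O(\eps^{-1/(\delta(1+\xi))})$. The estimates are
uniform in $\gamma$.
\end{lemma}

\begin{proof}
Fix $t_*$ so small that Lemma \ref{Lpart}(ii) holds for $t\le t_*$, that
$t_*^\xi<1/4$, and that $2t_*<\min\cK$. Let $J$ be the largest integer with
$\eps^{(1+\xi)^{-J}}\le t_*$, and put $t_j=\eps^{(1+\xi)^{j-J}}$. Then
\[
t_*^{1+\xi}<t_0\le t_*,\qquad t_{j+1}=t_j^{1+\xi},\qquad t_J=\eps,\qquad
J\ll\log\log(1/\eps).
\]
By (b) and Lemma \ref{Lpart}(i), we may fix a finite set of primes
$p\in\cP_i'$ with $0<f_i(p)\le t_*^{1+\xi}$ whose values add up to more than
$\max\cK$. Subtract these values from $\gamma$ one at a time, until the
remainder is at most $2t_0$. It is then at least $t_0$.

Suppose that $j<J$ and that the remainder $\tau$ lies in $[t_j,2t_j]$. The
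interval $[\tau-2t_{j+1},\tau-t_{j+1}]$ lies in $[t_j/2,2t_j]$, so it
contains $f_i(p_j)$ for some $p_j\in\cP_i$. Subtracting this value leaves a
remainder in $[t_{j+1},2t_{j+1}]$. The intervals $[t_j/2,2t_j]$ are disjoint,
so the $p_j$ are distinct. By (b), $p_j\le(2C(f_i)/t_j)^{1/\delta}$. Let $n$
be the product of all the primes used. The stated bounds follow from
$\prod_{j<J}t_j\ge\eps^{1/\xi}$ and $t_{J-1}=\eps^{1/(1+\xi)}$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{sec:sieve}

To a system of $r$ forms $a_im+b_i$, with $b_i\ne0$ and satisfying
\eqref{det}, we attach the integers
\[
L=\Big(2\,r!\prod_ia_ib_i\prod_{i<j}(a_ib_j-a_jb_i)\Big)^2,\qquad
A_i=a_iL/|b_i|.
\]
Each $A_i$ has the same prime factors as $L$. If $m=Lt$, then
\be\label{ui}
a_im+b_i=|b_i|u_i,\qquad u_i=A_it+\operatorname{sgn}b_i,\qquad(u_i,L)=1,
\ee
and hence $f_i(a_im+b_i)=f_i(b_i)+f_i(u_i)$.

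The following is the lower bound sieve of Diamond, Halberstam and Richert
\cite{DHR1,DHR2}, applied to an interval with level $z^{\beta_k+\eta/2}$. The
general statement is reproduced in \cite[\S3]{AFZ}. We use no other property
of $\beta_k$.

\medskip
{\bf Theorem DHR.} {\it Let $k\ge2$ and $\eta>0$, and let $z$ be large in
terms of $k$ and $\eta$. For each prime $p<z$, remove at most $\min(k,p-1)$
residue classes modulo $p$. Then every interval of length $z^{\beta_k+\eta}$
contains an integer which has not been removed.}

\begin{lemma}\label{Lsieve}
Consider $k\ge2$ forms as above, and functions $f_i$ satisfying {\rm(b)}. Fix
$\eta>0$, and let $z$ be large. Let $n_1,\dots,n_k$ be pairwise coprime and
coprime to $L$, with $N=n_1\cdots n_k\le z^{O(1)}$. Then there is an integer
$m\asymp Nz^{\beta_k+\eta}$ such that
\[
f_i(a_im+b_i)=f_i(b_i)+f_i(n_i)+O(z^{-\delta})\qquad(1\le i\le k).
\]
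\end{lemma}

\begin{proof}
The conditions $n_i\mid u_i$ say that $t=h+Ns$ with $s$ an integer, for a
certain $0\le h<N$. Then $v_i=u_i/n_i$ is a linear polynomial in $s$ with
leading coefficient $A_iN/n_i$. It has no root modulo a prime $p\mid L$. If
$p\mid n_j$ with $j\ne i$, then $p\mid u_j$ and $p\nmid a_ib_j-a_jb_i$, so
again $v_i$ has no root. Modulo any other prime it has exactly one root. As
all primes $p\le k$ divide $L$, the product $v_1\cdots v_k$ has at most
$\min(k,p-1)$ roots modulo each $p$. By Theorem DHR, some
$s\in[z^{\beta_k+\eta},2z^{\beta_k+\eta}]$ makes every $v_i$ $z$-rough. Now
use \eqref{rough} and \eqref{ui}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $\gamma_i=\alpha_i-f_i(b_i)$, and let $0<\xi<\lambda$. For large $z$,
Lemma \ref{Lgreedy} with $\eps=z^{-\delta}$ supplies pairwise coprime
integers $n_i$ with
\be\label{approx}
(n_i,L)=1,\qquad n_i\le z^{1/\xi+o(1)},\qquad
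0<|\gamma_i-f_i(n_i)|\ll z^{-\delta}.
\ee
We deduce the theorem with $\xi$ in place of $\lambda$ in \eqref{range},
which suffices. For later use, note that the deduction needs only (b) and the
existence of such $n_i$ for arbitrarily large $z$.

In each case we find $m$ with $f_i(a_im+b_i)=\alpha_i+O(z^{-\delta})$ for all
$i$. If $k\ge2$, Lemma \ref{Lsieve} gives such an $m$ with
$z\ll m\ll z^{k/\xi+\beta_k+2\eta}$. If $k=1$ and $a_1>2$, choose a prime
$v\sim z$ with $n_1v\equiv\operatorname{sgn}b_1\pmod{A_1}$, and take
$u_1=n_1v$ in \eqref{ui}. Then \eqref{rough} applies, and
$z\ll m\le z^{1/\xi+1+o(1)}$. If $k=1$ and $a_1\le2$, take
$m=(|b_1|n_1-b_1)/a_1\le z^{1/\xi+o(1)}$. This is an integer because $n_1$ is
odd, and it tends to infinity with $z$ by the last part of \eqref{approx}.
Since $\eta$ is arbitrary, the three bounds for $m$ give the three ranges.
\end{proof}

For two forms we use the linear sieve instead. Let $a_0m+b_0$ and $a_1m+b_1$
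satisfy \eqref{det}, with $b_0,b_1>0$. Let $\Pi$ be the product of the primes
$p<z$ with $p\nmid L$. Let $\cN$ and $\cV$ be nonempty sets of positive
integers of size $z^{O(1)}$, those in $\cN$ being coprime to $L$ and those in
$\cV$ being $z$-rough. Put
\[
E(q,r)=\sum_{n\in\cN}\sum_{v\in\cV}
\Big(\one_{nv\equiv r\ (\mathrm{mod}\ q)}-\frac{\one_{(nv,q)=1}}{\phi(q)}\Big).
\]

\begin{lemma}\label{Llinear}
Let $f_0,f_1$ satisfy {\rm(b)}, and fix $\eta>0$. Suppose that
$z^{2+\eta}=D_1D_2$ with $D_1,D_2\ge1$, and that uniformly for
$(r,L\Pi)=1$ we have
\be\label{level}
\sum_{\substack{d_1\le D_1,\ d_2\le D_2\\ d_1d_2\mid\Pi}}
|E(A_1d_1d_2,r)|\ll\frac{|\cN||\cV|}{\log^2z}.
\ee
If $z$ is large, there are $n\in\cN$, $v\in\cV$ and $m\asymp nv$ with
\begin{align*}
f_0(a_0m+b_0)&=f_0(b_0)+O(z^{-\delta}),\\
f_1(a_1m+b_1)&=f_1(b_1)+f_1(n)+O(z^{-\delta}).
\end{align*}
\end{lemma}

\begin{proof}
For each pair $(n,v)$ with $nv\equiv1\pmod{A_1}$, take $u_1=nv$ in
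\eqref{ui}. By \eqref{rough}, it is enough to find a pair for which
$(u_0,\Pi)=1$. We have $A_1u_0=A_0nv-(A_0-A_1)$, and all prime factors of
$A_0-A_1=L(a_0b_1-a_1b_0)/(b_0b_1)$ divide $L$. So there is an $r$ coprime to
$L\Pi$ with $r\equiv1\pmod{A_1}$ and $A_0r\equiv A_0-A_1\pmod\Pi$. For
$d\mid\Pi$, the number of pairs with $d\mid u_0$ is
\[
\frac{|\cV|}{\phi(A_1)}\sum_{n\in\cN}g_n(d)+E(A_1d,r),\qquad
g_n(d)=\frac{\one_{(n,d)=1}}{\phi(d)}.
\]
Let $\mu^-_d\in\{0,\pm1\}$ be Rosser's lower bound weights of level
$D=z^{2+\eta}$ (see \cite[Chapters 11 and 12]{FI}). Since
$\log D/\log z=2+\eta$, the linear sieve gives, uniformly in $n$,
\[
\sum_{d\mid\Pi}\mu_d^-g_n(d)\gg\prod_{p\mid\Pi}(1-g_n(p))\gg\frac1{\log z}.
\]
The main term is therefore $\gg|\cN||\cV|/\log z$.

If $\mu^-_d\ne0$ and $d=p_1\cdots p_s$ with $z>p_1>\dots>p_s$, then
$p_1\cdots p_{l-1}p_l^3\le D$ for even $l$. Hence
$p_1\cdots p_{l-1}p_l^2\le D$ for all $l$. If $p_1\cdots p_{l-1}=d_1d_2$ with
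$d_i\le D_i$, it follows that $d_1p_l\le D_1$ or $d_2p_l\le D_2$. By
induction $d$ is one of the products $d_1d_2$ in \eqref{level}. So the
remainder term is of smaller order than the main term.
\end{proof}

The residue class that we need depends on $z$, so we require an estimate which
is uniform in this class. The following is the case of Maynard's
\cite[Proposition 5.3]{May} in which both sequences are the indicator
function of the primes. The resulting level $9/17$ goes back, for a fixed
class, to Fouvry and Iwaniec \cite{FoI}.

\medskip
{\bf Theorem M.} {\it Fix $B>0$ and a small $\eps>0$. Let $MN\asymp x$, and
let $Q_1,Q_2\ge1$ satisfy
\[
Q_1^7Q_2^{12}<x^{4-10\eps},\qquad
Q_1^3Q_2^2x^{\eps-1}<N<x^{1-\eps}/Q_1.
\]
Put $E^*(q,a)=\sum_{p_1\sim N}\sum_{p_2\sim M}
(\one_{p_1p_2\equiv a\ (\mathrm{mod}\ q)}-\one_{(p_1p_2,q)=1}/\phi(q))$.
Then}
\[
\sum_{q_1\sim Q_1}\ \sup_{(b,q_1)=1}\ \sum_{q_2\sim Q_2}\
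\sup_{\substack{(a,q_1q_2)=1\\ a\equiv b\ (\mathrm{mod}\ q_1)}}
|E^*(q_1q_2,a)|\ll\frac{x}{(\log x)^B}.
\]

\begin{proof}[Proof of Theorem \ref{T2}]
Translating $m$ by a constant preserves \eqref{det}, and does no harm because
the range of $c$ is open. So we may assume that all $b_i>0$. By Theorem
\ref{T1} for the $k+1$ forms, there is an $m_0\ge1$ for which
$f_i(a_im_0+b_i)<f_i(b_i)+2$ when $i\ge1$, while $f_0(a_0m_0+b_0)$ is as
large as we please. After a second translation, by $m_0$, we have
\be\label{normal}
\gamma_i:=f_0(b_0)+\zeta_1+\dots+\zeta_i-f_i(b_i)>0\qquad(1\le i\le k).
\ee
Define $L$ from the $k+1$ translated forms, let $0<\xi<\lambda$, and take
pairwise coprime $n_1,\dots,n_k$ satisfying \eqref{approx}.

If $k\ge2$, apply Lemma \ref{Lsieve} to the $k+1$ forms, with $n_0=1$. The
left sides of \eqref{sys2} are then $O(z^{-\delta})$ for some $m$ with
$z\ll m\ll z^{k/\xi+\beta_{k+1}+2\eta}$, as required.

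Let $k=1$. For small $\eta>0$, define $x$ by $x^{9/17-2\eta}=z^{2+\eta}$, and
take
\begin{gather*}
D_1=x^{8/17-\eta},\qquad D_2=x^{1/17-\eta},\qquad \cN=\{n_1\},\\
\cV=\{p_1p_2:\ p_1\sim x^{9/17},\ p_2\sim x^{8/17}\}.
\end{gather*}
The elements of $\cV$ are $z$-rough, and $|\cV|\asymp x/\log^2x$. For a
modulus $q=A_1d_1d_2$ in \eqref{level}, we have $E(q,r)=0$ if $(q,n_1)>1$.
Otherwise $E(q,r)=E^*(q,a)$, where $an_1\equiv r\pmod q$. Write $q=q_1q_2$
with $q_1=2d_1$ and $q_2=A_1d_2/2$. The class of $a$ modulo $q_1$ does not
depend on $q_2$. For $Q_1\ll D_1$ and $Q_2\ll D_2$ we have
\[
Q_1^7Q_2^{12}\ll x^{4-19\eta},\qquad Q_1^3Q_2^2/x\ll x^{9/17-5\eta},\qquad
x/Q_1\gg x^{9/17+\eta}.
\]
So Theorem M, with $N=x^{9/17}$ and $\eps<\eta$, applies to each of the
$O(\log^2x)$ dyadic ranges of $q_1,q_2$. This proves \eqref{level}. By Lemma
\ref{Llinear}, the left side of \eqref{sys2} is $O(z^{-\delta})$ for some $m$
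with
\be\label{msize}
z\ll m\ll n_1z^{34/9+O(\eta)}.
\ee
It remains to let $\eta\to0$ and $\xi\to\lambda$.
\end{proof}

\begin{proof}[Proof of \eqref{sigmarange}]
We use the fact that $\sigma(3^j)/3^j\to\sigma(2)/2$, which also underlies a
construction of Guy and Shanks \cite{GS}. Take
$f_0(n)=f_1(n)=\log(\sigma(n)/n)$, $a_0=a_1=b_1=1$ and $b_0=2$. Then $L$ is a
power of $2$. If $n_1=z=3^j$, then $f_1(n_1)=f_0(b_0)+O(1/z)$. The argument
leading to \eqref{msize} gives an $m$ with $z\ll m\ll z^{43/9+O(\eta)}$ for
which $\sigma(m+1)/(m+1)$ and $\sigma(m+2)/(m+2)$ are both $3/2+O(1/z)$.
Hence $|\sigma(m+2)-\sigma(m+1)|\ll m/z$.
\end{proof}

\section{Dealing with intervals that contain few primes}\label{sec:branch}

Here we prove Theorem \ref{T3}(i). Let $f\in\cR$. For large $x$, the function
$F(1/x)$ has derivative $-(1+o(1))x^{-2}$, and there is a real $w$ with
\be\label{w}
F(1/x)=\frac1{x+w}+O(x^{-3}).
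\ee
Fix $0<\theta<1$, let $Q$ be large, and put
\[
P=Q^{1+\theta},\qquad H=Q^{1-\theta}=Q^2/P.
\]
For $y\in[Q,2Q]$, let $I(y)$ be the set of $x\ge Q/2$ with
\[
\frac1{2P}\le\frac1y-F(1/x)\le\frac1P.
\]
By \eqref{w}, this is an interval with endpoints $y+(1+o(1))y^2/(2P)$ and
$y+(1+o(1))y^2/P$. Thus
\be\label{Iy}
I(y)\subset[y,y+5H]\subset[Q,3Q],\qquad |I(y)|\ge H/3.
\ee
For a prime $p\in I(y)$, we call $y'=(1/y-f(p))^{-1}\in[P,2P]$ a
\emph{successor} of $y$. This describes one step of the greedy algorithm: if
$\gamma-f(n)=1/y$ and $p\nmid n$, then $\gamma-f(np)=1/y'$.

For the rest of this section $\theta=8/13$, so that $H=Q^{5/13}$. We put
$\Delta=Q^{-103/169}$, and note that
\be\label{Delta}
\Delta Q^{-2}=P^{-21/13},\qquad \Delta Q=HQ^{1/169}.
\ee
A set of reals is \emph{$H$-separated} if its elements are at least $H$ apart.

The successors of $y$ form a slightly bent arithmetic progression (with the
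composite positions left out), whose spacing depends on $y$. We bound the
overlaps of these progressions two at a time, as C\'ordoba \cite{Co} did for
tubes in the Kakeya problem. The overlaps correspond to lattice points near a
curve, and we treat them by the classical method of Jarn\'ik \cite{Ja}; see
also \cite{Hu2}.

\begin{lemma}\label{Lcoll}
Let $Z\subset[Q,2Q]$ be $H$-separated, with diameter at most $Q^{0.9}$ and
$|Z|\le Q^{0.3605}$. Fix $y_1\in Z$. The number of solutions of
\be\label{coll}
\left|\Big(\frac1{y_1}-\frac1{n_1+w}\Big)
-\Big(\frac1{y_2}-\frac1{n_2+w}\Big)\right|\le2\Delta Q^{-2}
\ee
in $y_2\in Z\setminus\{y_1\}$ and integers $n_i\in[y_i,y_i+5H]$ is
$O(HQ^{-1/20000})$.
\end{lemma}

\begin{proof}
For a given $y_2$, put
\[
\rho=\frac{|y_1-y_2|}{Q}\in[H/Q,\,Q^{-0.1}],\qquad
d=\frac1{y_1}-\frac1{y_2},\qquad G(x)=\frac{x}{1-dx}.
\]
Then $|d|\asymp\rho/Q$, $1/G(x)=1/x-d$ and $G(y_1)=y_2$. For
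$|x-y_1|\le7H$ we have $dx=o(1)$, and so
\be\label{Gder}
|G''(x)|\asymp\rho/Q,\qquad G'(x)=(y_2/y_1)^2+O(\rho H/Q).
\ee
By \eqref{coll}, a solution gives a point $(x_1,x_2)=(n_1+w,n_2+w)$ with
\[
x_2=G(x_1)+O(\Delta).
\]
In particular, $y_2$ and $n_1$ determine $n_2$.

Cover the range of $x_1$ by $O(H/T)$ consecutive intervals of length
$T=Q^{0.3666}$, which we call pieces. Consider three points with the same
$y_2$ and with abscissae in one piece. Twice the area of their triangle is an
integer, and it is
\[
\ll\rho T^3/Q+\Delta T\ll Q^{-0.0002}.
\]
So the points are collinear. Let $K$ be the number of points belonging to a
given $y_2$ and a given piece. The cases with $K\le Q^{0.006}$ contribute
\[
\ll|Z|(H/T)Q^{0.006}\le HQ^{-0.0001}
\]
solutions in all.

Suppose now that $K>Q^{0.006}$. The $K$ points lie on a line, whose slope we
write as $a'/a$ in lowest terms, with $a\ge1$. Their abscissae differ by
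nonzero multiples of $a$. So the first, middle and last abscissae are
$\gg Ka$ apart, and at each of them $G$ is within $O(\Delta)$ of the line.
Taking the second divided difference and using \eqref{Gder}, we obtain
\be\label{Ka}
Ka\ll T,\qquad \rho(Ka)^2\ll\Delta Q.
\ee
By the mean value theorem, the piece also contains an $x$ with
\be\label{slope}
|G'(x)-a'/a|\ll\Delta/(Ka).
\ee
Since $0.006>1/169$, \eqref{Delta} gives $\Delta/K=o(H/Q)$. Hence, by
\eqref{Gder},
\[
a'/a=(y_2/y_1)^2+o(H/Q).
\]
As $Z$ is $H$-separated, $a'/a$ determines $y_2$. Moreover
$|(y_2/y_1)^2-1|\asymp\rho\ge H/Q$, so that $0<|a'-a|\ll\rho a$.

Restrict $\rho$, $a$ and $K$ to dyadic ranges, and use the same letters for
their sizes. There are $O(\rho a^2)$ possible slopes, and each determines
$y_2$. By \eqref{Gder} and \eqref{slope}, it then confines $x$ to an interval
of length $O(\Delta Q/(Ka\rho))$, which meets $O(1+\Delta Q/(Ka\rho T))$
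pieces. By \eqref{Ka}, the number of solutions in these ranges is
\[
\ll\rho a^2\Big(1+\frac{\Delta Q}{Ka\rho T}\Big)K
=\rho a^2K+\frac{a\Delta Q}{T}\ll\frac{\Delta Q}{K}\ll HQ^{1/169-0.006}.
\]
There are $O(\log^3Q)$ choices of ranges, and $0.006-1/169>1/20000$.
\end{proof}

We take our information about primes from Stadlmann \cite{St}. Only Theorem
\ref{T3}(i) depends on it.

\medskip
{\bf Theorem S.} {\it Fix $\eps>0$, let $x$ be large, and let
$x^{1/2}\le\tau\le x^{3/4}$. For all but $O(\tau x^{0.23+\eps})$ integers
$u\in[x,3x]$, the interval $[u,u+u/\tau]$ contains at least
$10^{-6}u/(\tau\log x)$ primes.}

\medskip
This is the estimate behind her bound for the mean square gap between primes
(see \cite[\S1.2]{St}). In detail, \cite[Proposition 3]{St} gives a minorant
of the indicator function of the primes whose average over
$[u,u+ux^{-10^{-5}}]$ is at least $(10^{-5}+o(1))/\log x$. By
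\cite[Lemma 1]{St}, its average over $[u,u+u/\tau]$ differs from that average
by $o(1/\log x)$, apart from the stated number of exceptions.

Call $Y\subset[Q,2Q]$ \emph{$Q$-ample} if it is $Q^{5/13}$-separated and
$|Y|\ge Q^{0.461}$.

\begin{lemma}\label{Lample}
If $Q$ is large and $Y$ is $Q$-ample, then the successors of the elements of
$Y$ include a $P$-ample set.
\end{lemma}

\begin{proof}
Apply Theorem S with $x=Q$, $\tau=20Q^{8/13}$ and $\eps=10^{-4}$. Then
$H/20\le u/\tau\le H/6$. Call $y\in Y$ bad if $I(y)$ contains fewer than
$10^{-8}H/\log Q$ primes. If $y$ is bad, then by \eqref{Iy} every integer in
the first half of $I(y)$ is an exception in Theorem S. No integer lies in
more than six of the intervals $I(y)$. So the number of bad $y$ is
\[
\ll\tau Q^{0.2301}/H\ll Q^{3/13+0.2301}=o(Q^{0.461}).
\]
Some interval of length $Q^{0.9}$ therefore contains $\gg Q^{0.361}$ elements
of $Y$ which are not bad. Let $Z$ consist of $\lfloor Q^{0.3605}\rfloor$ of
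them.

For each $y_1\in Z$, discard the primes of $I(y_1)$ which occur as $n_1$ in a
solution counted by Lemma \ref{Lcoll}. There remain $\gg H/\log Q$ primes for
each $y_1$. Consider the numbers $1/y-f(p)$ for the remaining pairs $(y,p)$.
Two of them with the same $y$ differ by $\gg Q^{-2}$. Two with different $y$
differ by at least $2\Delta Q^{-2}-O(Q^{-3})$, by \eqref{w}. By
\eqref{Delta}, these numbers are $P^{-21/13}$-separated. Their reciprocals
lie in $[P,2P]$, and so are $P^{5/13}$-separated. Their number is
\[
\gg Q^{0.3605+5/13}/\log Q\gg Q^{0.745},
\]
whereas $P^{0.461}<Q^{0.7447}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Put $\gamma_i=\alpha_i-f_i(b_i)$. Fix $0<\eta<1/(2k)$ and a large $Q$, and
let
\[
Q_{i,j}=Q^{(1+i\eta)(21/13)^j}\qquad(1\le i\le k,\ j\ge0).
\]
The intervals $[Q_{i,j},3Q_{i,j}]$ are pairwise disjoint and lie beyond $L$.
The reciprocals of the primes in them have sum
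$\ll\sum_{i,j}1/\log Q_{i,j}<\infty$. Remove these primes from the sets
$\cP_i'$ of Lemma \ref{Lpart}. Part (i) of that lemma remains true, and
$f_i(p)\to0$. So every positive number can be approximated arbitrarily well
by values $f_i(n)$, with $n$ a product of distinct primes from what is left
of $\cP_i'$. We may therefore fix finitely many such $n$ for which the numbers
$(\gamma_i-f_i(n))^{-1}$ form a $Q_{i,0}$-ample set.

Apply Lemma \ref{Lample} $j$ times, and trace back one element of the last
ample set. This gives an integer $n_i=np_0\cdots p_{j-1}$, with
$p_l\in[Q_{i,l},3Q_{i,l}]$, such that
\[
\frac1{2Q_{i,j}}\le\gamma_i-f_i(n_i)\le\frac1{Q_{i,j}},\qquad
n_i\ll3^j\prod_{l<j}Q_{i,l}\le Q_{i,j}^{13/8+o(1)}
\]
as $j\to\infty$. The $n_i$ are pairwise coprime and coprime to $L$. Thus
\eqref{approx} holds with $z=Q^{(21/13)^j}$, $\delta=1$ and
$\xi=\frac8{13}(1+k\eta)^{-1}$. Conclude as in the proof of Theorem \ref{T1},
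and let $\eta\to0$.
\end{proof}

\section{Proof of Theorems \ref{T3}(ii) and \ref{T4}}

For most targets, one can do without primes in very short intervals. We build
a set of values of $f$ which is nearly as well spread as its size allows, and
then smooth it by means of one additional small prime. The device of gaining
cancellation from a small prime factor, while estimating the rest in mean
square, is familiar from the work of Matom\"aki and Radziwi\l\l\ \cite{MR}.

\begin{lemma}\label{Lexp}
Let $f\in\cR$ and $B\ge2$. There is a $\kappa>0$ such that
\[
\sum_{p\sim R}e(tf(p))\ll R^{1-\kappa}\qquad(R^{5/4}\le|t|\le R^B).
\]
\end{lemma}

\begin{proof}
We use van der Corput's estimate \cite[Theorem 2.9]{GK} in the following
form. Given $B'\ge1$, there are $j_0$ and $\kappa'>0$ with this property. If
$|g^{(j)}|\asymp\Phi M^{-j}$ for $1\le j\le j_0$ on an interval
$I\subset[M,2M]$, and $M^{1/B'}\le\Phi\le M^{B'}$, then
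$\sum_{m\in I}e(g(m))\ll M^{1-\kappa'}$.

By Vaughan's identity \cite[Chapter 24]{Da} and partial summation, it is
enough to save a power of $R$ in the sums
\[
\sum_{n\sim N}\ \sum_{\substack{m\sim M\\ R<mn\le R'}}
x_ny_m\,e\big(tF(1/mn)\big),
\]
where $R'\le2R$, $MN\asymp R$, $M\gg R^{1/3}$ and
$|x_n|,|y_m|\le R^{o(1)}$, and where either $y_m=1$ for all $m$ or
$N\gg R^{1/3}$. In the first case, apply the estimate to the sum over $m$,
with $\Phi=|t|/R\ge R^{1/4}$. In the second case, Cauchy's inequality in $m$
leads to the phases
\[
g(m)=tF(1/mn_1)-tF(1/mn_2)\qquad(n_1,n_2\sim N).
\]
The pairs with $|n_1-n_2|\le NR^{-1/8}$ form a proportion $O(R^{-1/8})$ of
all pairs, and we treat them trivially. For the others, differentiate the
power series of $F$ term by term. The linear term dominates, so the estimate
applies with $\Phi=|t||n_1-n_2|/(NR)\ge R^{1/8}$.
\end{proof}

\begin{lemma}\label{Llocal}
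Let $f\in\cR$, fix an integer $J\ge1$, let $R$ be large, and put
$T=R^{2^J}$. For all $x\in W=[0.7/R,0.9/R]$ outside a set of measure
$o(1/R)$, there is an integer $n\ll T$ with $|f(n)-x|\le1/T$, all of whose
prime factors lie in $\bigcup_{0\le j<J}(R^{2^j},40R^{2^j}]$.
\end{lemma}

\begin{proof}
Choose primes $p\sim R$ and $p_j\sim20R^{2^j}$ $(0\le j<J)$ uniformly and
independently. They are distinct, and their product $n$ is $O(T)$. Let $\mu$
be the distribution of $f(p)$, and $\nu$ that of $\sum_jf(p_j)$. Then $\nu$
is supported in $[0,0.06/R]$.

Suppose that $\sum_jf(p_j)$ lies in a given interval of length $2/T$. Once
$p_0,\dots,p_{j-1}$ are known, $f(p_j)$ is known to within
$O(R^{-2^{j+1}})$, and this leaves $O(1)$ choices for $p_j$. So the interval
has $\nu$-measure
\[
\ll\prod_{j<J}\frac{\log R}{R^{2^j}}=\frac{R(\log R)^J}{T}.
\]
Fix a smooth probability density $\psi$, supported in $[-1,1]$ and positive
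on $[-1/2,1/2]$. Put $\psi_U(x)=U\psi(Ux)$ and $h=\nu*\psi_T$. Then $h$ is a
probability density supported in $[-0.01/R,0.07/R]$, and
\[
\|h\|_2^2\le\|h\|_\infty\ll R(\log R)^J.
\]
If $(\mu*h)(x)>0$, then one of our integers $n$ has $|f(n)-x|\le1/T$.

Let $U=R^{4/3}$. For $x\in[0.6/R,0.95/R]$, the condition
$|f(p)-x|\le1/(2U)$ holds for the primes in a subinterval of $(R,2R]$ of
length $\asymp R^{2/3}$. By Huxley's theorem, $(\mu*\psi_U)(x)\gg R$ for such
$x$. Hence $\mu*\psi_U*h\gg R$ on $W$. By Plancherel's theorem,
\[
\|\mu*h-\mu*\psi_U*h\|_2^2
=\int_\RR|\hat\mu(t)|^2\,|1-\hat\psi(t/U)|^2\,|\hat h(t)|^2\,dt.
\]
For $|t|\le R^{5/4}$ we have $1-\hat\psi(t/U)\ll R^{-1/12}$. For
$R^{5/4}\le|t|\le T^2$, Lemma \ref{Lexp} gives
$\hat\mu(t)\ll R^{-\kappa}\log R$. The range $|t|>T^2$ contributes $O(1)$,
since $\hat h(t)\ll(T/t)^2$. So the integral is $o(R)$. It follows that the
set of $x\in W$ with $(\mu*h)(x)=0$ has measure $o(R)/R^2$.
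\end{proof}

\begin{lemma}\label{Lmost}
Let $f_1,\dots,f_k\in\cR$, $L\in\NN$ and $\eta>0$, and let
$\cK\subset(0,\infty)$ be a compact interval. For large $z$ there is a set
$\cE_z$, of measure $o(1)$ as $z\to\infty$, with the following property. For
any $\gamma_1,\dots,\gamma_k\in\cK\setminus\cE_z$, there are pairwise coprime
integers $n_i\le z^{1+\eta}$, coprime to $L$, with
$|f_i(n_i)-\gamma_i|\le1/z$.
\end{lemma}

\begin{proof}
Choose $\eta'>0$ and $J\ge1$ with $k\eta'<1/3$ and
$(1+k\eta')(1+3\cdot2^{-J})<1+\eta$. Put $T_i=z^{1+i\eta'}$ and
$R_i=T_i^{2^{-J}}$. The ranges of primes that occur in Lemma \ref{Llocal} for
$R=R_1,\dots,R_k$ are disjoint, and lie beyond $R_1$.

For each $i$, cover $\cK$ by $O(R_i)$ intervals $[\gamma,\gamma+0.1/R_i]$
with $\gamma\in\cK$. For each of them, apply Lemma \ref{Lgreedy} to the
target $\gamma-0.7/R_i$, with $\delta=1$, $\xi=1/3$, $\eps=0.01/R_i$ and a
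slightly larger compact set. We obtain an integer $n'\le R_i^{3+o(1)}$ such
that
\[
[\gamma,\gamma+0.1/R_i]\subset f_i(n')+[0.7/R_i,0.9/R_i].
\]
Its prime factors lie in $\cP_i\cup\cP_i'$ and are $O(R_i^{3/4})$, so they
are less than $R_1$. For all $\gamma_i$ in this interval, outside a set of
measure $o(1/R_i)$, Lemma \ref{Llocal} gives an $n\ll T_i$ with
$|f_i(n'n)-\gamma_i|\le1/T_i$. Take $n_i=n'n$, and let $\cE_z$ be the union
of all the exceptional sets. Our choice of $\eta'$ and $J$ gives
$n_i\le z^{1+\eta}$, and the restrictions on prime factors give the
coprimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
Given $\eta$ and $\cK$, choose a sequence of $z\to\infty$ along which the
measures of the sets $\cE_z$ are summable. For almost all
$(\gamma_i)\in\cK^k$, no $\gamma_i$ is a value of $f_i$, and each $\gamma_i$
lies in only finitely many of these sets. Then \eqref{approx} holds, with
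$\delta=1$ and $\xi=1/(1+\eta)$, for arbitrarily large $z$. Conclude as in
the proof of Theorem \ref{T1}, using countably many $\eta$ and $\cK$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4} for $k\ge2$]
We may assume that all $b_i>0$. Put
\[
\gamma_i(x)=x+\zeta_1+\dots+\zeta_i-f_i(b_i)\qquad(0\le i\le k).
\]
Fix $X$ so large that, for $X\le x\le X+1$, these numbers lie in a compact
interval $\cK\subset(0,\infty)$. Apply Lemma \ref{Lmost} to $f_0,\dots,f_k$.
For large $z$, there is an $x\in[X,X+1]$ for which no $\gamma_i(x)$ lies in
$\cE_z$. Insert the resulting $n_0,\dots,n_k$ in Lemma \ref{Lsieve}. We find
an $m$ with $z\ll m\ll z^{k+1+\beta_{k+1}+O(\eta)}$ and
\[
f_i(a_im+b_i)=x+\zeta_1+\dots+\zeta_i+O(1/z)\qquad(0\le i\le k).
\]
Take differences, and let $\eta\to0$.
\end{proof}

When $k=1$, we let the sieve run over all the branches of the greedy
algorithm. Their number makes up for the size of the integers they produce.

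\begin{proof}[Proof of Theorem \ref{T4} for $k=1$]
Translate $m$ so that $b_0,b_1>0$ and \eqref{normal} holds. Fix a large
$Q_0$, and put $Q_{j+1}=Q_j^{4/3}$. By Lemma \ref{Lgreedy} there is an $n'$,
coprime to $L$ and with all prime factors below $Q_0$, such that
$(\gamma_1-f_1(n'))^{-1}\in[Q_0,2Q_0]$. Starting from this number, form
successors $J$ times in all possible ways, as at the beginning of Section
\ref{sec:branch}, with $f=f_1$ and $\theta=1/3$. By \eqref{Iy} and Huxley's
theorem, at step $j$ there are always at least $Q_j^{2/3}/\log^2Q_j$ choices
for the prime $p_j\in[Q_j,3Q_j]$.

Let $\cN$ be the set of the resulting products $n'p_0\cdots p_{J-1}$, and put
$z=Q_J$. Since $\prod_{j<J}Q_j=(z/Q_0)^3$, we have, as $J\to\infty$,
\[
N:=\max\cN\le z^{3+o(1)},\qquad |\cN|\ge z^{2-o(1)},
\]
and $f_1(n)=\gamma_1+O(1/z)$ for all $n\in\cN$. Fix a small $\eta>0$. Let
$\cV$ be the set of primes $v\sim V=z^{2+3\eta}$, and let $D_1=z^{2+\eta}$
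and $D_2=1$. It suffices to prove \eqref{level}. Indeed, Lemma \ref{Llinear}
then makes the left side of \eqref{sys2} $O(1/z)$ for some $m$ with
$z\ll m\le z^{5+3\eta+o(1)}$.

Expand $E(q,r)$ in characters, and pass to the primitive characters which
induce them. Write $q=hl$, where $h$ is the conductor. As $V>A_1D_1$, the
primes $v$ do not divide $q$. So the left side of \eqref{level} is at most
\[
\sum_{l\le A_1D_1}\frac1{\phi(l)}\sum_{1<h\le A_1D_1}\frac1{\phi(h)}
\sideset{}{^*}\sum_{\chi\ (\mathrm{mod}\ h)}
\Big|\sum_{\substack{n\in\cN\\(n,l)=1}}\chi(n)\Big|\,
\Big|\sum_{v\in\cV}\chi(v)\Big|.
\]
Fix $l$. For $h\le z^{3/4}$, bound the sum over $n$ by $|\cN|$. The proof of
the Bombieri--Vinogradov theorem \cite[Chapter 28]{Da} gives
\[
\sum_{1<h\le V^{3/8}}\frac1{\phi(h)}
\sideset{}{^*}\sum_{\chi\ (\mathrm{mod}\ h)}
\Big|\sum_{v\in\cV}\chi(v)\Big|\ll\frac{V}{\log^5V},
\]
so these $h$ contribute $O(|\cN|V/\log^5z)$. For $h\sim R$ with
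$z^{3/4}\le R\le A_1D_1$, Cauchy's inequality and the large sieve
\cite[Chapter 27]{Da} bound the contribution by
\begin{align*}
&\ll\Big(R+N^{1/2}+V^{1/2}+\frac{(NV)^{1/2}}{R}\Big)(|\cN|V)^{1/2}\\
&\ll z^{2+\eta}(|\cN|V)^{1/2}\le z^{-\eta/2+o(1)}|\cN|V.
\end{align*}
Summing over dyadic $R$ and over $l$ gives \eqref{level}.
\end{proof}

\section{Proof of Theorem \ref{T5}}

We construct a function which satisfies (c) but takes few values. Put
$\theta=\delta\lambda<1$. Form a random set $\cS$ by including each prime $p$
independently with probability $\min(1,p^{\theta-1}\log^3p)$. The number
$s_j$ of its elements in $[2^j,2^{j+1})$ has mean $\asymp j^22^{\theta j}$,
and its variance is at most its mean. By Chebyshev's inequality and the
Borel--Cantelli lemma, almost surely
\be\label{sj}
s_j\ge j2^{\theta j}\qquad\text{for all large }j.
\ee

Take a finite system of forms $a_im+b_i$ with $a_i\ge1$, and let $G(m)$ be
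their product. For large $x$, let $M(x)$ be the number of squarefree $d$
which are composed of primes from $\cS$ and divide $G(m)$ for some $m\sim x$.
A given squarefree $d$ is composed of primes from $\cS$ with probability
$O_\eps(d^{\theta-1+\eps})$. Treating $d\le x$ and $d>x$ separately, we find
for small $\eps>0$ that
\[
\mathbb E\,M(x)\ll_\eps\sum_{d\le x}d^{\theta-1+\eps}
+x^{\theta-1+\eps}\sum_{m\sim x}\ \sum_{d\mid G(m)}1\ll_\eps x^{\theta+2\eps}.
\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely
\be\label{Mx}
M(x)\le x^{\theta+o(1)}\qquad(x=2^l,\ l\to\infty).
\ee
There are countably many systems of forms. So we may fix an $\cS$ which
satisfies \eqref{sj}, and satisfies \eqref{Mx} for every system.

For primes $p\in[2^j,2^{j+1})$ outside $\cS$, put $f(p)=2^{-\delta j}$. To
the $s_j$ primes of $\cS$ in this range, assign the $s_j$ values which divide
$[2^{-\delta(j+1)},2^{-\delta j}]$ into $s_j+1$ equal parts. Put
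$f(p^v)=f(p)$. Since $f(p)\asymp p^{-\delta}$ and $\delta\le1$, (a) and (b)
hold. By \eqref{sj}, consecutive values $f(p)$ near $t\asymp2^{-\delta j}$
differ by $O(t/(j2^{\theta j}))=o(t^{1+\lambda})$. So (c) holds, and
$f\in\cF_{\delta,\lambda}$.

For $m\sim x=2^l$, the vector $(f(a_im+b_i))_i$ is determined by the
following data:
\begin{enumerate}
\item the product $d$ of the primes of $\cS$ dividing $G(m)$;
\item the divisors $(d,a_im+b_i)$ of $d$;
\item for each $i$, the multiset of integers $\lfloor\log p/\log2\rfloor$,
where $p$ runs over the prime factors of $a_im+b_i$ outside $\cS$.
\end{enumerate}
There are at most $M(x)$ choices in (1), and then $x^{o(1)}$ in (2). Each
multiset in (3) is a partition of an integer of size $O(\log x)$, so there
are at most $\exp(O(\sqrt{\log x}))$ choices for it. By \eqref{Mx}, the
vector takes at most $x^{\theta+o(1)}$ values.

Consequently, the set of $(\alpha_i)\in\RR^k$ for which \eqref{sys1} has a
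solution $m\sim x$ has measure at most $x^{\theta-kc+o(1)}$. The same bound
holds for the set of $(\zeta_i)\in\RR^k$ for which \eqref{sys2} has such a
solution. If $c>\theta/k$, these bounds are summable over $x=2^l$, and the
Borel--Cantelli lemma completes the proof. \qed

\end{document}
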